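\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\check H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Embedding compacta in absolute neighborhood\\ retracts of the same dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a compactum $Y$ of dimension $n\geq 3$ embeds in an
$n$-dimensional ANR if and only if $H^n_c(U)\to H^n_c(V)$ has a finitely
generated image for all open sets $U,V\subset Y$ with $\overline U\subset V$.
It embeds in an $n$-dimensional AR if and only if, in addition, $\h^n(Y)=0$.
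More generally, for each $k\geq 3$ we determine which finite dimensional
compacta can be turned into an ANR by adding a set of dimension at most $k$.
\end{abstract}

\section{Introduction}

All spaces in this paper are separable and metrizable, and a compactum is a
compact space. We write $\h^j$ for \v Cech cohomology with integer coefficients
and $H^j_c$ for its version with compact supports. Thus
$H^j_c(U)=\h^j(Y,Y\sm U)$ for an open subset $U$ of a compactum $Y$.

A compactum of dimension $n$ embeds in the cube of dimension $2n+1$. Bothe
showed that one extra dimension is enough if cubes are replaced by arbitrary
absolute retracts (ARs).

\begin{theorem}[\cite{bothe}]\label{bothe}
Every compactum of dimension $n$ embeds in a compact AR of dimension at most
$n+1$.
\end{theorem}

In general the extra dimension is needed, even if absolute neighborhood retracts
(ANRs) are allowed. This is seen from the Borsuk--Sieklucki theorem.

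\begin{theorem}[\cite{borsuk61,sieklucki}]\label{bs}
Every uncountable family of $n$-dimensional closed subsets of an
$n$-dimensional compact ANR has two members whose intersection is
$n$-dimensional.
\end{theorem}

For example, the product of the cube $I^n$ and the Cantor set lies in no
$n$-dimensional compact ANR. This obstruction later turned out to be
cohomological. A compactum is cohomologically locally connected (clc) if every
closed neighborhood $A$ of a point contains a closed neighborhood $A'$ of this
point such that the restriction from $A$ to $A'$ is zero on reduced \v Cech
cohomology.

\begin{theorem}[\cite{ck,dk}]\label{clcbs}
The conclusion of Theorem \ref{bs} holds in every $n$-dimensional clc
compactum.
\end{theorem}

Theorems \ref{bothe}, \ref{bs} and \ref{clcbs} leave the following problem:
which $n$-dimensional compacta embed in an ANR, or in an AR, of the same
dimension? In particular, do the compacta of Theorem \ref{clcbs} embed in such
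an ANR? We solve this problem for all $n\geq 3$.

Let us say that a compactum $Y$ has property $F_j$ if the natural homomorphism
$H^j_c(U)\to H^j_c(V)$ has a finitely generated image whenever $U$ and $V$ are
open in $Y$ and $\overline U\subset V$. Finiteness conditions of this kind go
back to Wilder \cite{wilder}, see also \cite[II.17]{bredon}.

\begin{theorem}\label{main}
Let $n\geq 3$ and let $Y$ be a compactum with $\dim Y\leq n$. Then $Y$ embeds
in an ANR of dimension at most $n$ if and only if $Y$ has property $F_n$. It
embeds in an AR of dimension at most $n$ if and only if it has property $F_n$
and $\h^n(Y)=0$. In both cases the retract can be chosen compact.
\end{theorem}

No local connectedness of $Y$ is assumed. The conclusion of Theorem \ref{bs}
would not be enough: the product of $I^n$ and a convergent sequence satisfies it
but does not have property $F_n$.

Theorem \ref{main} is a special case of a result on the dimension of the set
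that has to be added to $Y$.

\begin{theorem}\label{rem}
Let $k\geq 3$ and let $Y$ be a finite dimensional compactum. The following
conditions are equivalent:

{\rm(1)} $Y$ lies in an ANR $X$ with $\dim(X\sm Y)\leq k$;

{\rm(2)} $Y$ lies in a compact ANR $X$ such that $X\sm Y$ is a locally finite
CW-complex of dimension at most $k$;

{\rm(3)} $Y$ has property $F_j$ for every $j\geq k$.

\noindent The equivalence remains true if ANR is replaced by AR and {\rm(3)} is
supplemented by the condition that $\h^j(Y)=0$ for every $j\geq k$.
\end{theorem}

To obtain Theorem \ref{main} take $k=n$. The cohomology groups in question
vanish for $j>n$, and $\dim X=\max\{\dim Y,\dim(X\sm Y)\}$ by the countable sum
theorem. Taking $k=n+1$ we recover Theorem \ref{bothe} for $n\geq 2$. Here are
some further consequences.

\begin{theorem}\label{clc}
Every finite dimensional clc compactum $Y$ lies in a compact ANR $X$ with
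$\dim(X\sm Y)\leq 3$. In particular, a clc compactum of dimension $n\geq3$
embeds in an $n$-dimensional compact ANR.
\end{theorem}

\begin{proof}
By Wilder's theorem \cite[II.17]{bredon}, the restriction
$\h^j(B)\to\h^j(A)$ has a finitely generated image whenever $A$ and $B$ are
closed in a clc compactum and $A$ lies in the interior of $B$. The exact
sequences $\h^{j-1}(Y\sm U)\to H^j_c(U)\to\h^j(Y)$ now show that $Y$ has
property $F_j$ for all $j$, and Theorem \ref{rem} applies with $k=3$.
\end{proof}

\begin{theorem}\label{local}
Let $n\geq 3$. If every point of a compactum $Y$ has a closed neighborhood that
embeds in an ANR of dimension at most $n$, then so does $Y$.
\end{theorem}

\begin{proof}
Clearly $\dim Y\leq n$. Let $U,V\subset Y$ be open with $\overline U\subset V$.
Cover $\overline U$ by finitely many open sets $U_a$ such that
$\overline U_a\subset V_a\subset V$, where $V_a$ is open and lies in one of the
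given neighborhoods. The image of $H^n_c(U_a)$ in $H^n_c(V_a)$ is finitely
generated by Theorem \ref{main}. Since $H^{n+1}_c$ vanishes on the open subsets
of $Y$, the Mayer--Vietoris sequence shows that the images of the groups
$H^n_c(U_a)$ generate $H^n_c(\bigcup_a U_a)$. Hence $Y$ has property $F_n$.
\end{proof}

\begin{theorem}\label{sphere}
Let $n\geq 3$ and let $Y$ be a closed nowhere dense subset of $S^{n+1}$. Then
$Y$ embeds in an ANR of dimension at most $n$ if and only if, for every
$\eps>0$, the set $S^{n+1}\sm Y$ is a finite union of connected sets of diameter
less than $\eps$.
\end{theorem}

\begin{proof}
We have $\dim Y\leq n$. For open $U\subset S^{n+1}$, Alexander duality
identifies $H^n_c(U\cap Y)$ with $H_1(U,U\sm Y)$ and gives a natural exact
sequence
\[
H_1(U)\to H^n_c(U\cap Y)\to H_0(U\sm Y)\to H_0(U).
\]
If $\overline U\subset V$ then $H_*(U)\to H_*(V)$ has a finitely generated
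image. By the argument of Proposition \ref{exact} below, $Y$ therefore has
property $F_n$ if and only if $U\sm Y$ meets only finitely many components of
$V\sm Y$ whenever $\overline U\subset V$. This is equivalent to the stated
condition.
\end{proof}

Finite dimensionality is essential in Theorem \ref{rem}. Dranishnikov's
infinite dimensional compactum of integral cohomological dimension at most $3$
\cite{dr} has property $F_j$ for all $j\geq4$. A compact ANR obtained from it by
adding a finite dimensional set would have finite cohomological dimension, and
such an ANR is finite dimensional \cite{walsh}. We do not settle the embedding
problem for $n=2$, where our construction changes the local fundamental groups.

The proof lowers the dimension of $X\sm Y$ by trading $(m+1)$-cells for
$(m-1)$-cells. Cell trading is due to Whitehead \cite{whitehead}. Lowering the
dimension of a complex under cohomological hypotheses is the subject of Wall's
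theorem \cite{wall}, and controlled arguments of this type appear in
\cite{quinn,ferry}. In our situation the relevant cohomology does not vanish
near $Y$. We use property $F_m$ instead, to express each small cell through
nearby cells of earlier generations.

\section{Preliminaries}

We begin with the necessity of the conditions in Theorem \ref{rem}.

\begin{proposition}\label{nec}
Let $Y$ be a compact subset of an ANR $X$ and let $\dim(X\sm Y)\leq j$. Then $Y$
has property $F_j$. If $X$ is an AR and $j\geq1$, then $\h^j(Y)=0$. In
particular, a compact ANR has property $F_j$ for every $j$.
\end{proposition}

\begin{proof}
Let $(K,*)$ be a pointed ANR of the homotopy type of $K(\Z,j)$. It is
$(j-1)$-connected, so by Kuratowski's extension theorem \cite{kuratowski} every
map to $K$ from a closed subset of $X$ containing $Y$ extends over $X$. This
gives the assertion about ARs.

Let $U,V\subset Y$ be open and non-empty with $\overline U\subset V$. Choose
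$\eps>0$ such that all the points of $Y\sm V$ are at distance more than $4\eps$
from $U$, and put $B=\{x\in X:\dist(x,U)\geq\eps\}$. Since $X$ is an ANR, there
are a finite simplicial complex $L$ and maps $\alpha:Y\to L$, $\beta:L\to X$
such that $\beta\alpha$ is $\eps$-homotopic to the inclusion. We may assume that
$\beta$ sends simplexes to sets of diameter less than $\eps$. Let $L_0$ be the
union of the simplexes meeting $\alpha(Y\sm V)$. Then $\beta(L_0)\subset B$, and
the inclusion $(Y,Y\sm V)\to(X,B)$ is homotopic to $\beta\alpha$ as a map of
pairs.

Represent an element of $H^j_c(U)$ by a map $(Y,Y\sm U)\to(K,*)$. Extend it
first by $*$ over $B$ and then to a map $f:(X,B)\to(K,*)$. The image of our
element in $H^j_c(V)$ is represented by $f\beta\alpha$. Thus it belongs to the
finitely generated group $\alpha^*H^j(L,L_0)$.
\end{proof}

We denote by $O(y,\eps)$ the open $\eps$-ball about $y\in\R^N$ and by $U^\eps$
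the open $\eps$-neighborhood of $U\subset\R^N$. By a \emph{system} we mean a
covariant functor $G$ from the open subsets of $\R^N$ and their inclusions to
abelian groups. A system is \emph{$\eps$-finite} if $G(U)\to G(U^\eps)$ has a
finitely generated image for every $U$. It is of \emph{finite type} if it is
$\eps$-finite for every $\eps>0$.

\begin{proposition}\label{exact}
Let $G'\to G\to G''$ be an exact sequence of systems. If $G'$ and $G''$ are
$\eps$-finite then $G$ is $2\eps$-finite.
\end{proposition}

\begin{proof}
This is a standard diagram chase, cf.\ \cite[II.17]{bredon}. Let $A$ be the
image of $G(U)$ in $G(U^\eps)$. Its image in $G''(U^\eps)$ is finitely
generated. Hence $A$ lies in the sum of a finitely generated group and the image
of $G'(U^\eps)$. Both summands have finitely generated images in
$G(U^{2\eps})$.
\end{proof}

For a locally compact space $A$ with a map $\phi:A\to\R^N$, let $\cH^j(A)$ be
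the system $U\mapsto H^j_c(\phi^{-1}(U))$. It is of finite type if $A$ is a
compactum with property $F_j$. For a closed subset $B$ of $A$ we have the exact
sequence
\begin{equation}\label{les}
\cdots\to\cH^j(A\sm B)\to\cH^j(A)\to\cH^j(B)\to\cH^{j+1}(A\sm B)\to\cdots.
\end{equation}

For the rest of this section $Y$ is a non-empty compact subset of $\R^N$. Cells
of CW-complexes are open cells. The \emph{carrier} $c(A)$ of a subset $A$ of a
CW-complex is the smallest subcomplex containing $A$.

A \emph{rim} of $Y$ is a countable, locally finite, finite dimensional
CW-complex $P$ with a map $\phi:P\to\R^N\sm Y$ satisfying the following
condition: for every $\eps>0$ and all but finitely many cells $\sigma$, the set
$\phi(c(\sigma))$ lies in $O(y,\eps)$ for some $y\in Y$. Put
$P(y,\eps)=\{p\in P:\phi(p)\in O(y,\eps)\}$. The image of a finite subcomplex is
at a positive distance from $Y$, and therefore:

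\medskip
$(*)$ for every $\eps>0$ there is $\eta>0$ such that
$c(P(y,\eta))\subset P(y,\eps)$ for all $y\in Y$.
\medskip

With a rim $P$ we associate the space
\[
X(P)=(Y\times\{\infty\})\cup\{(\phi(p),p):p\in P\}\subset\R^N\times P^+,
\]
where $P^+=P\cup\{\infty\}$ is the one-point compactification. This space is a
compactum. We regard it as the union of the closed set $Y$ and the open set $P$,
and we write $\phi$ also for its projection to $\R^N$. For $y\in Y$ we have
$\phi^{-1}(y)=\{y\}$, so the sets $\phi^{-1}(O(y,\eps))$ form a base of
neighborhoods of $y$ in $X(P)$. A subcomplex $L$ of $P$ is again a rim, and
$X(L)$ is closed in $X(P)$.

For an open set $U\subset\R^N$ let $P_U$ be the union of the cells $\sigma$ such
that $\phi(c(\sigma))$ meets $U$. The complement of $P_U$ in $P$ is a
subcomplex. For a subcomplex $L$ denote by $\cC^j(P,L)$ the system
$U\mapsto H^j_c(P_U\sm L)$. Its groups are the cohomology groups of the complex
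of finite cellular cochains supported on the cells of $P_U\sm L$.

\begin{proposition}\label{cell}
Let $L$ be a subcomplex of a rim $P$. Then $\cH^j(P\sm L)$ is of finite type if
and only if $\cC^j(P,L)$ is.
\end{proposition}

\begin{proof}
Fix $\eps>0$. Take a finite subcomplex $F$ containing all the cells $\sigma$
with $\diam\phi(c(\sigma))\geq\eps$ and put $L'=L\cup F$. In $P$ we have the
inclusions of open sets
\[
\phi^{-1}(U)\sm L'\ \subset\ P_U\sm L'\ \subset\ \phi^{-1}(U^\eps)\sm L'.
\]
Thus if one of the systems $\cH^j(P\sm L')$ and $\cC^j(P,L')$ is
$2\eps$-finite, then the other is $3\eps$-finite.

The set $F\sm L$ is closed in $P\sm L$ and its complement is $P\sm L'$. Since
$F$ and $F\cap L$ are compact ANRs, the systems $\cH^*(F\sm L)$ are of finite
type by Propositions \ref{nec} and \ref{exact}. The groups
$H^*_c((P_U\cap F)\sm L)$ are finitely generated. By Proposition \ref{exact},
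for either kind of system, passing from $L$ to $L'$ or back at most doubles a
finiteness constant. Hence if one of the two systems in the statement is of
finite type, the other is $6\eps$-finite for every $\eps>0$.
\end{proof}

Call a rim $P$ \emph{regular} if:

(i) $P$ is simply connected;

(ii) $P(y,\eps)\neq\emptyset$ for all $y\in Y$ and $\eps>0$;

(iii) for every $\eps>0$ there is $\eta>0$ such that, for all $y\in Y$, each map
from $S^0$ or $S^1$ to $P(y,\eta)$ is null-homotopic in $P(y,\eps)$.

We will use two classical theorems. The Eilenberg--Wilder theorem \cite{ew} says
that a metric space is $LC^1$ if it has a dense subset that is uniformly $LC^1$.
The local Hurewicz theorem \cite{hurewicz} says that a compactum is $LC^m$ if it
is $LC^1$ and is locally connected in dimensions $\leq m$ with respect to
\v Cech homology with integer coefficients. A compactum is called acyclic if its
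reduced \v Cech cohomology vanishes.

\begin{proposition}\label{anr}
Let $P$ be a regular rim such that the systems $\cH^j(X(P))$ are of finite type
for all $j$. Then $X(P)$ is an ANR. If it is acyclic, then it is an AR.
\end{proposition}

\begin{proof}
Put $X=X(P)$. By (ii), $P$ is dense in $X$. By (iii), the local contractibility
of $P$ and the compactness of $X$, the set $P$ is uniformly $LC^1$ in a metric
of $X$. Hence $X$ is $LC^1$. It is finite dimensional by the sum theorem.

Let us check that $X$ is clc. Only points $y\in Y$ need attention. Let $A_t$ be
the preimage in $X$ of the closed $t$-ball about $y$, and consider the exact
sequence
\[
\h^j(X)\to\h^j(A_t)\to H^{j+1}_c(X\sm A_t).
\]
The group $\h^j(X)$ is finitely generated, as we see by taking $U=\R^N$ in the
definition of finite type. The image of $H^{j+1}_c(X\sm A_t)$ in
$H^{j+1}_c(X\sm A_{t/2})$ is finitely generated as well. Hence so is the image
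of $\h^j(A_t)$ in $\h^j(A_{t/2})$. Since $\bigcap_t A_t=\{y\}$, the continuity
of \v Cech cohomology provides $t'>0$ such that the restriction from $A_t$ to
$A_{t'}$ is zero on reduced cohomology.

The Steenrod homology of a compactum $A$ maps onto its \v Cech homology and fits
into the natural exact sequence \cite{milnor}
\[
0\to\operatorname{Ext}(\h^{j+1}(A),\Z)\to H_j(A)\to
\operatorname{Hom}(\h^j(A),\Z)\to0 .
\]
Applying the clc property twice, we conclude that $X$ is locally connected in
all dimensions with respect to \v Cech homology. By the local Hurewicz theorem
$X$ is $LC^m$ for every $m$. Being finite dimensional, it is an ANR
\cite{borsuk}.

Every loop in $X$ can be approximated by loops in $P$, so $X$ is simply
connected by (i). A simply connected acyclic compact ANR is contractible, and
hence is an AR.
\end{proof}

\section{Proof of Theorem \ref{rem}}

Clearly (2) implies (1), and (1) implies (3) by Proposition \ref{nec}, both for
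ANRs and for ARs. Assume that $Y$ is non-empty and satisfies (3). We will speak
of the \emph{acyclic case} if, in addition, $\h^j(Y)=0$ for all $j\geq k$.

Embed $Y$ in a proper face of the cube $I^N\subset\R^N$, where $N\geq k$. By
downward induction on $m=N,N-1,\dots,k$ we will construct a rim $P$ of $Y$ such
that

\medskip
(a) $\dim P\leq m$ and $P$ is regular;

(b) the systems $\cH^j(X(P))$ are of finite type for all $j$;

(c) in the acyclic case, $X(P)$ is acyclic.
\medskip

\noindent For $m=k$, Proposition \ref{anr} then gives the theorem.

For $m=N$ let $P=I^N\sm Y$, with a locally finite triangulation whose simplexes
have diameters tending to zero, and let $\phi$ be the inclusion. The set $P$ and
all the sets $P(y,\eps)$ are star-shaped with respect to any of their points
interior to the cube. Thus $P$ is regular. Since $X(P)$ is homeomorphic to
$I^N$, we also have (b) and (c).

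Now let $m\geq k$, and let $P$ satisfy (a)--(c) with $m+1$ in place of $m$. Put
$X=X(P)$. We will construct a rim $P'$ satisfying (a)--(c) for $m$. All the
cochains below are finite cellular cochains. We orient the cells and identify
each cell with the corresponding elementary cochain. Let $e_1,e_2,\dots$ be the
finite or infinite list of the $(m+1)$-cells of $P$.

\medskip
\textbf{Step 1: relations among the top cells.}
The sequence $\cH^m(Y)\to\cH^{m+1}(P)\to\cH^{m+1}(X)$ is exact and $Y$ has
property $F_m$. By (b) and Proposition \ref{exact}, $\cH^{m+1}(P)$ is of finite
type. By \eqref{les}, the same holds for $\cH^{m+1}(P\sm F)$ whenever $F$ is a
finite subcomplex. Hence $\cC^{m+1}(P,F)$ is of finite type by Proposition
\ref{cell}.

Fix an integer $g\geq1$ and put $\eta=2^{-g}/3$. Let $F$ be a finite subcomplex
containing all the cells $\sigma$ with $\diam\phi(c(\sigma))\geq\eta$. Cover $Y$
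by finitely many balls $U=O(y,\eta)$ with $y\in Y$. For each of these balls the
classes of the cells $e_i\subset P_U\sm F$ generate a finitely generated
subgroup of $H^{m+1}_c(P_{U^\eta}\sm F)$. Choose $i_g$ so large that all these
subgroups are generated by cells with indices $i\leq i_g$, and that every $e_i$
with $i>i_g$ lies in one of the sets $P_U\sm F$. Note that the cells of
$P_{U^\eta}\sm F$ have their carriers in $P(y,2^{-g})$.

We may assume that $i_1<i_2<\cdots$. Say that $i$ and $e_i$ have \emph{level}
$g$ if $i_g<i\leq i_{g+1}$, and level $0$ if $i\leq i_1$. Every level is finite.
By the choice of $i_g$, for each $i$ of level $g\geq1$ there are an $m$-cochain
$s_i$ and a point $y_i\in Y$ such that

\medskip
(d) $\delta s_i-e_i$ is an integer combination of cells of level less than $g$;

(e) $e_i$ and all the cells occurring in $s_i$ or in $\delta s_i$ have their
carriers in $P(y_i,2^{-g})$.
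\medskip

In the acyclic case $H^{m+1}_c(P)=0$, because $\h^m(Y)=0$ and $\h^{m+1}(X)=0$.
In this case we also choose, for each $i$ of level $0$, an $m$-cochain $s_i$
with $\delta s_i=e_i$. Let $J$ be the set of indices for which $s_i$ has been
defined. By (d) the cochains $\delta s_i$, $i\in J$, are linearly independent.
In the acyclic case they form a basis of the group of $(m+1)$-cochains.

\medskip
\textbf{Step 2: the new rim.}
For $i\in J$ pick a vertex $v_i\in c(e_i)$. For an $m$-cell $\tau$ let
$a_\tau:S^{m-1}\to P^{(m-1)}$ be its attaching map, and let $*$ be the base
point of $S^{m-1}$. Whenever $s_i(\tau)\neq0$, choose a path $\gamma_{\tau,i}$
in $P^{(m-1)}$ from $a_\tau(*)$ to $v_i$. By (e), regularity, $(*)$ and cellular
approximation, this can be done so that the carriers of the paths with index $i$
lie in $P(y_i,\eps_i)$ for $i>i_1$, where $\eps_i\to0$. In particular every
finite subcomplex of $P$ meets the paths, the vertices $v_i$ and the cells of
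$s_i$ for only finitely many $i$.

Attach an $(m-1)$-sphere $S_i$ to $P^{(m-1)}$ at $v_i$ for each $i\in J$. Then,
for each $m$-cell $\tau$ of $P$, attach an $m$-cell $\tau'$ by the map
\[
a'_\tau=a_\tau+\sum_{i\in J}s_i(\tau)\,\gamma_{\tau,i}\cdot[S_i].
\]
Here the sum is finite and is formed as in the definition of $\pi_{m-1}$. Thus
the image of $a'_\tau$ lies in the union of the image of $a_\tau$ with the paths
and spheres involved. Denote the resulting complex by $P'$. It is locally finite
and $\dim P'\leq m$.

Define a cellular map $r:P'\to P$ as follows. It is the identity on $P^{(m-1)}$
and sends $S_i$ to $v_i$. The map $ra'_\tau$ is homotopic to $a_\tau$ within the
union of the image of $a_\tau$ and the paths $\gamma_{\tau,i}$. On an outer
collar of $\tau'$ let $r$ be such a homotopy, and on the remaining disk let it
be the characteristic map of $\tau$. Then $r$ is proper, and $r(c(\tau'))$ lies
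in the union of $c(\tau)$ and the carriers of the paths $\gamma_{\tau,i}$. It
follows that $P'$ with the map $\phi r$ is a rim.

The rim $P'$ is regular. Indeed, since $m\geq3$, the complexes $P$ and $P'$ have
the same $1$-skeleton, $P'$ contains $P^{(2)}$, and $\phi r=\phi$ on $P^{(2)}$.
By $(*)$ every set $P(y,\eps)$ contains a vertex, which gives (ii). A map from
$S^0$ or $S^1$ to $P'$ can be deformed to the $1$-skeleton within the carrier of
its image. A null-homotopy in $P$ of the resulting map can in turn be pushed
into $P^{(2)}$ within its carrier. This gives (i) and, in view of $(*)$, also
(iii). Thus (a) holds for $P'$.

We write $S_i$ also for the $(m-1)$-cochain given by the top cell of this
sphere, and $\delta'$ for the coboundary in $P'$. The cochain map $r^*$ sends
each cell of $P^{(m-1)}$ to itself, sends $\tau$ to $\tau'$ and sends $e_i$ to
$0$. By construction
\[
\delta'S_i=r^*s_i .
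\]

\medskip
\textbf{Step 3: comparison of the two compacta.}
Let $M$ be the mapping cylinder of $r$. With the composition of the projection
$M\to P$ and $\phi$, it is a rim containing $P$ and $P'$ as subcomplexes. The
preimage of an open set $U$ in $M\sm P$ is $(\phi r)^{-1}(U)\times[0,1)$, and
its cohomology with compact supports vanishes. Hence
\[
\cH^j(X(M))\cong\cH^j(X)\quad\text{for all } j.
\]
The complement of $X(P')$ in $X(M)$ is $M\sm P'$. By \eqref{les} and
Propositions \ref{exact} and \ref{cell}, property (b) for $P'$ will follow once
we show that all the systems $\cC^j(M,P')$ are of finite type. Property (c) will
follow once we show that $H^*_c(M\sm P')=0$ in the acyclic case.

A $j$-cochain of the pair $(M,P')$ is a pair $(a,b)$, where $a$ is a $j$-cochain
of $P$ and $b$ is a $(j-1)$-cochain of $P'$, placed on the cells
$\sigma\times(0,1)$. The coboundary is
\[
d(a,b)=(\delta a,\ r^*a-\delta'b).
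\]
In particular
\begin{equation}\label{rel}
d(s_i,S_i)=(\delta s_i,0),\qquad i\in J.
\end{equation}

Let $(a,b)$ be a $j$-cocycle. We may assume $j\leq m+1$, since
$\dim M\leq m+1$. Write $b=r^*b_0+\sum_i c_iS_i$, where $b_0$ is a
$(j-1)$-cochain of $P$ and the sum is present only for $j=m$. Then
\[
(a,b)-d(b_0,0)=\Bigl(a_0,\ \sum_i c_iS_i\Bigr),\qquad a_0=a-\delta b_0 .
\]
This is again a cocycle, so $\delta a_0=0$ and $r^*a_0=\sum_ic_i\,r^*s_i$. If
$j\leq m$ then $r^*$ is injective in degree $j$, and hence $a_0=\sum_ic_is_i$.
It follows that $\sum_ic_i\,\delta s_i=0$, so all $c_i$ vanish and $a_0=0$. Thus
\begin{equation}\label{red}
(a,b)=d(b_0,0)\ \text{ if } j\leq m,\qquad
(a,b)=d(b_0,0)+(a_0,0)\ \text{ if } j=m+1 .
\end{equation}
In the acyclic case every $(m+1)$-cochain $a_0$ is a combination of the cochains
$\delta s_i$. So \eqref{rel} and \eqref{red} give $H^*_c(M\sm P')=0$, and (c)
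holds for $P'$.

It remains to keep track of supports. Fix an open set $U\subset\R^N$ and
$\eps>0$, and put
\[
W=U^{\eps/2},\qquad H^j=H^j_c(M_{U^\eps}\sm P').
\]
We must show that the $j$-cocycles supported in $M_U\sm P'$ have a finitely
generated image in $H^j$. Only finitely many cells $\rho$ of $M$ satisfy
$\diam\phi(c(\rho))\geq\eps/2$. The cocycles vanishing on these cells form a
subgroup with a finitely generated quotient, so it suffices to consider a
cocycle $(a,b)$ in this subgroup.

Each cell occurring in $b_0$ lies in the carrier of the corresponding cell of
$M$ occurring in $(0,b)$. Therefore $(b_0,0)$ is supported in $M_W\sm P'$, and
so is its coboundary. By \eqref{red}, the class of $(a,b)$ in $H^j$ is zero if
$j\leq m$. If $j=m+1$, it is a combination of the classes of the cocycles
$(e_i,0)$ with $e_i\subset P_W$.

Let us show that these classes lie in one finitely generated subgroup of
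$H^{m+1}$. Choose an integer $h\geq0$ with $2^{1-h}\leq\eps/2$. For $g\geq h$
let $W_g$ be the open $2^{1-g}$-neighborhood of $W$, so that
\[
W\subset\cdots\subset W_{h+1}\subset W_h\subset U^\eps .
\]
Let $A_g\subset H^{m+1}$ be generated by the classes of all $(e_i,0)$ such that
$e_i\subset P_{W_g}$ and the level of $e_i$ is at most $g$. We claim that
$A_g\subset A_{g-1}$ for $g>h$.

This is clear for the generators of level less than $g$. Let
$e_i\subset P_{W_g}$ have level $g$. By (e) the ball $O(y_i,2^{-g})$ meets
$W_g$, and therefore it lies in $W_{g-1}$. Again by (e), and since
$v_i\in c(e_i)$, the cochains $(s_i,S_i)$ and $(\delta s_i,0)$ are supported in
$M_{W_{g-1}}\sm P'$. Hence $(\delta s_i,0)$ represents zero in $H^{m+1}$ by
\eqref{rel}, and (d) shows that the class of $(e_i,0)$ belongs to $A_{g-1}$.
This proves the claim.

For every $e_i\subset P_W$ the class of $(e_i,0)$ belongs to $A_g$ when $g$ is
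large, and hence to $A_h$. The group $A_h$ is finitely generated, because only
finitely many cells have level at most $h$. Thus the systems $\cC^j(M,P')$ are
of finite type and (b) holds for $P'$. This completes the induction and the
proof of Theorem \ref{rem}. \qed

\end{document}
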